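# A one-page proof of the tight bound for Stochastic Submodular Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellerstein, Kletenik and Parthasarathy proved that the $\alpha$-approximate adaptive greedy policy for Stochastic Submodular Cover has approximation ratio at most $\alpha(1+\ln(Q/\eta))$, and at most $\alpha H(Q)$ for integer-valued utilities. We give a short, self-contained proof of the full theorem. We charge the greedy cost to the items selected by the optimal policy, and bound the charge to each item by fixing the states of all the other items. A separate example shows that $Q$ cannot be replaced by the largest utility of a single item, which answers a question in their paper.

## 1. The problem and the theorem

We use the model of [10]. There is a finite set $E$ of items. Item $e$ has a cost $c(e)>0$ and a random state $\Phi_e$ in a finite set. The states are independent.

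Each set $A\subseteq E$ has a utility $f(A)$, which is determined by $A$ and the states of the items in $A$. For every assignment of states, $f$ is monotone and submodular, with $f(\emptyset)=0$ and $f(E)=Q$, where $Q>0$ is a constant. Let $\eta$ be the smallest positive value of $Q-f(A)$ over all sets and all assignments of states.

A *policy* selects items one at a time, and learns the state of an item only by selecting it. Each choice is a function of the *history* $\psi$, which consists of the items selected so far and their states. The policy stops when the selected set has utility $Q$. Let $\mathrm{OPT}$ be the minimum expected cost of a policy. Randomization cannot lower this minimum, since one can fix the best random seed.

Given a history $\psi$ and an unselected item $e$, let $\Delta(e\mid\psi)$ be the increase in utility from adding $e$, averaged over $\Phi_e$. The *price* of $e$ is $c(e)/\Delta(e\mid\psi)$, or $\infty$ if the denominator is zero. For $\alpha\ge1$, an *$\alpha$-greedy policy* always selects an item whose price is at most $\alpha$ times the smallest price. Write $H(m)=1+\frac12+\dots+\frac1m$.

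**Theorem 1** (Hellerstein, Kletenik and Parthasarathy [10]). *Every $\alpha$-greedy policy has expected cost at most $\alpha\kappa\cdot\mathrm{OPT}$, where $\kappa=1+\ln(Q/\eta)$. If $f$ is integer valued, the same holds with $\kappa=H(Q)$.*

## 2. Previous work and what is new

**Previous results.** The deterministic case goes back to Chvátal [3] for weighted set cover and to Wolsey [14] for submodular cover. Already for set cover, no polynomial-time algorithm achieves ratio $(1-\varepsilon)\ln Q$ for a fixed $\varepsilon>0$ unless P = NP [5].

Golovin and Krause [7] introduced the stochastic problem and claimed the bound $\alpha(1+\ln(Q/\eta))$, but Nan and Saligrama [12] found an error in their proof. The following bounds are known for $\alpha=1$.

- The work of Im, Nagarajan and van der Zwaan [11] implies $56(1+\ln(Q/\eta))$.
- Deshpande, Hellerstein and Kletenik [4] and Hellerstein and Kletenik [9] proved $k(1+\ln R)$ for integer utilities. Here $k$ is the number of states and $R$ is the largest utility of a single item. The paper [9] also gives a bound in terms of ratios of expected marginal gains.
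- Parthasarathy [13] proved $H(Q)$ for the special case of stochastic set cover.
- In the more general adaptive-submodular model, Esfandiari, Karbasi and Mirrokni [6] proved a bound that also depends on the number of items, and Al-Thani, Cui and Nagarajan [1] proved $4(1+\ln(Q/\eta))$. Harris and Nagarajan [8] showed that the bound $1+\ln Q$ is false in that model.

To my knowledge, [10] contains the only previous proof of Theorem 1 at full strength. It has six lemmas. It sorts all internal nodes of the greedy decision tree into a sequence of markers, defines separate revenue schemes for the greedy and optimal policies, and builds a hybrid policy at each node. Its central lemma conditions on the node at which greedy passes a marker. It then splits into cases according to whether and when greedy selects a given item.

**What is new.** The proof in Section 3 needs no markers, hybrid policies or revenue scheme for the optimal policy, and it avoids that case analysis. It defines one charge per item, using only the greedy run, in which each step is weighted by the fraction of the remaining utility that it gains. The key observation is that, once all states except $\Phi_e$ are fixed, at most one weight in the charge to $e$ is still random. We bound that weight by $1$, and this is exactly the $1$ in $1+\ln(Q/\eta)$.

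**Credit for the ingredients.** Charging the greedy cost to the items of an optimal solution is the method of Chvátal and Wolsey, and inequality (1) below is Wolsey's covering constraint. Fixing all states but one is the "neighbor property" of [4], also used in [9]. Those papers combine it with Wolsey's dual solution and obtain the different bounds listed above. Replacing cost by price times realized gain appears in [13, 10]. The logarithmic bound on the sum of the weights is standard; see Azar and Gamzu [2]. Everything we use is proved below.

## 3. Proof of Theorem 1

Fix any assignment of states. If $f(S)=Q$, then for every $A\subseteq E$,

$$
Q-f(A)\;=\;f(A\cup S)-f(A)\;\le\;\sum_{e\in S}\bigl(f(A\cup\{e\})-f(A)\bigr). \tag{1}
$$

The equality is monotonicity. The inequality follows by adding the items of $S$ one at a time and using submodularity. Taking $S=E$ and averaging over the unseen states shows that some item has finite price whenever $f(A)<Q$. So the prices paid by greedy are finite.

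Run greedy and an optimal policy on the same random states, and let $S$ be the set selected by the optimal policy. Suppose greedy selects $e_1,\dots,e_T$ at prices $p_1,\dots,p_T$. Let $\psi_t$ be its history before step $t$, and let $A_t=\{e_1,\dots,e_{t-1}\}$. Define

$$
r_t=Q-f(A_t),\qquad g_t(e)=f(A_t\cup\{e\})-f(A_t),\qquad w_t=\frac{r_t-r_{t+1}}{r_t}.
$$

Thus $Q=r_1\ge\dots\ge r_T\ge\eta$ and $r_{T+1}=0$, so $0\le w_t\le1$ for $t\le T$. The *charge* to item $e$ is

$$
Y_e=\sum_{t=1}^{T}w_t\,p_t\,g_t(e).
$$

**Step 1: the charges to $S$ pay for greedy.** Given that greedy reaches step $t$ with history $\psi_t$, the item $e_t$ and its price $p_t$ are fixed. By independence, the gain $r_t-r_{t+1}$ has conditional mean $\Delta(e_t\mid\psi_t)=c(e_t)/p_t$. Summing over steps and then applying (1) with $A=A_t$ gives

$$
\mathbf E\Bigl[\sum_{t=1}^T c(e_t)\Bigr]
=\mathbf E\Bigl[\sum_{t=1}^T p_t(r_t-r_{t+1})\Bigr]
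=\mathbf E\Bigl[\sum_{t=1}^T w_tp_tr_t\Bigr]
\le\mathbf E\Bigl[\sum_{e\in S}Y_e\Bigr]. \tag{2}
$$

**Step 2: no item is overcharged.** Fix an item $e$, and condition on the states $\Phi_{-e}$ of all the other items. Let $\tau$ be the step at which greedy selects $e$, or let $\tau=T$ if it never does. We have $g_t(e)=0$ for $\tau<t\le T$, and $w_\tau\le1$. Hence

$$
Y_e\;\le\;p_\tau g_\tau(e)+\sum_{t<\tau}w_tp_tg_t(e).
$$

Greedy does not see $\Phi_e$ until it has selected $e$. So $\Phi_{-e}$ determines $\tau$ and the histories $\psi_1,\dots,\psi_\tau$, and with them $p_1,\dots,p_\tau$ and $w_1,\dots,w_{\tau-1}$. Only the gains $g_t(e)$ on the right-hand side are still random.

For $t\le\tau$, independence shows that $g_t(e)$ has conditional mean $\Delta(e\mid\psi_t)$. Since $e$ is available at step $t$, the greedy rule gives $p_t\,\Delta(e\mid\psi_t)\le\alpha c(e)$. Therefore

$$
\mathbf E[\,Y_e\mid\Phi_{-e}\,]\;\le\;\alpha c(e)\Bigl(1+\sum_{t<\tau}w_t\Bigr)\;\le\;\alpha\kappa\,c(e). \tag{3}
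$$

The last inequality follows by telescoping:

- In general, $w_t=1-r_{t+1}/r_t\le\ln r_t-\ln r_{t+1}$ for $t<\tau$. So $\sum_{t<\tau}w_t\le\ln(Q/r_\tau)\le\ln(Q/\eta)$.
- If $f$ is integer valued, then $w_t\le H(r_t)-H(r_{t+1})$, because the right side has $r_t-r_{t+1}$ terms, each at least $1/r_t$. So $\sum_{t<\tau}w_t\le H(Q)-H(r_\tau)\le H(Q)-1$.

**Conclusion.** The optimal policy also does not see $\Phi_e$ until it has selected $e$. So $\Phi_{-e}$ determines whether $e\in S$. By (2) and (3),

$$
\mathbf E\Bigl[\sum_{t=1}^T c(e_t)\Bigr]
\le\sum_{e\in E}\mathbf E\Bigl[\mathbf 1_{e\in S}\;\mathbf E[\,Y_e\mid\Phi_{-e}\,]\Bigr]
\le\alpha\kappa\sum_{e\in E}c(e)\Pr[e\in S]
=\alpha\kappa\cdot\mathrm{OPT}.\qquad\blacksquare
$$

## 4. A complement: $Q$ cannot be replaced by $R$

This section is not needed for Theorem 1. In the deterministic problem with integer utilities, greedy achieves ratio $H(R)$, where $R$ is the largest utility of a single item [3, 14]. Parthasarathy [13] asked whether this holds for stochastic set cover, and [10] asked whether $Q$ can be replaced by $R$ in Theorem 1. Both answers are no. I have not seen the following example in the literature.

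**Proposition 2.** *For every $m\ge2$ there is a stochastic set cover instance with $Q=m$ and $R=\eta=1$ on which the exact greedy policy $(\alpha=1)$ has approximation ratio at least*

$$
\frac{H(m)}{2+2\ln H(m)}.
$$

*In particular, the ratio is unbounded.*

*Proof.* The utility is the number of covered elements of $\{1,\dots,m\}$. For each $j$, an item $d_j$ costs $1/j$ and covers element $j$ regardless of its state. There are also $n=\lceil m\ln H(m)\rceil$ random items. Each costs $2/m$ and covers one element, chosen uniformly and independently. Thus $Q=m$ and $R=\eta=1$.

Suppose the uncovered elements are $1,\dots,j$. Then $d_i$ has price $1/i$ for $i\le j$, and each random item has price $(2/m)/(j/m)=2/j$. So $d_j$ is the unique greedy choice. Greedy therefore selects $d_m,\dots,d_1$ and pays $H(m)$.

Another policy first selects the random items, stopping early if everything is covered. It then selects $d_j$ for each element $j$ that was missed. Each element is missed with probability $(1-1/m)^n\le\exp(-n/m)\le1/H(m)$. Hence

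$$
\mathrm{OPT}\;\le\;\frac{2n}{m}+\frac1{H(m)}\sum_{j=1}^m\frac1j\;\le\;2\ln H(m)+\frac2m+1\;\le\;2+2\ln H(m).\qquad\blacksquare
$$

The example has $k=m$ states, so it is consistent with the bound $k(1+\ln R)$ of [4, 9].
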